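\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sphere}{\mathcal{S}^m}
\newcommand{\eigspc}{\mathcal{E}_n}
\newcommand{\N}{\mathcal{N}}
\newcommand{\leray}{\mathcal{L}}
\newcommand{\length}{\mathcal{Z}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Nodal variances of random spherical harmonics]
{A short proof of the variance estimates for the nodal sets of random
spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
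Consider a Gaussian spherical harmonic on the $m$-dimensional sphere,
$m\ge2$, with eigenvalue $E_n$ of multiplicity $\N$. Wigman proved that
the variance of its Leray nodal measure is asymptotic to $const/\N$, and
that the variance of its nodal volume is $O(E_n/\sqrt{\N})$. We give
short proofs of both theorems.

For the volume we obtain the stronger bound $O(E_n/\N)$ from the
divergence theorem and Schur's lemma, without estimating any two-point
correlation. For the Leray measure, Green's formula and Laplace's
integral replace the asymptotic theory of the ultraspherical polynomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The nodal set of a real function on a manifold is the set where it
vanishes. When the function is drawn at random from a large eigenspace of
the Laplacian, one expects the size of this set to stay close to its
mean. On the sphere, Wigman~\cite{W09} made this precise for two notions
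of size, the Riemannian volume and the Leray measure. Our purpose is to
prove his two theorems by simpler means.

\subsection{Spherical harmonics}

Fix $m\ge2$, and let $\sphere\subseteq\R^{m+1}$ be the unit sphere, with
pole $o=(1,0,\ldots,0)$. For $n\ge1$ let $\eigspc$ be the space of
restrictions to $\sphere$ of real harmonic homogeneous polynomials of
degree $n$. Its elements satisfy $\Delta g=-E_ng$, where
\[
E_n=n(n+m-1),\qquad \N:=\dim\eigspc\sim\frac{2n^{m-1}}{(m-1)!}.
\]
We need two more textbook facts (\cite{AAR}, chapter 9; \cite{SW},
chapter IV). The group $O(m+1)$ acts irreducibly on $\eigspc$; and
$\eigspc$ contains exactly one function which equals $1$ at $o$ and is
\emph{zonal}, that is, invariant under the stabilizer of $o$.

\subsection{Random model}

Let $\nu$ be the uniform \emph{probability} measure on $\sphere$, and give
$\eigspc$ the inner product $\langle g,h\rangle=\N\int gh\,d\nu$. The
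random spherical harmonic is the standard Gaussian vector of this
Euclidean space:
\begin{equation}\label{eq:model}
f=\sum_{k=1}^{\N}a_ke_k,
\end{equation}
where $(e_k)$ is an orthonormal basis and the $a_k$ are independent
$N(0,1)$ variables. This is the model of~\cite{W09}. Its law is invariant
under $O(m+1)$.

We write $\length=\length(f)$ for the $(m-1)$-dimensional volume of
$\{f=0\}$. B\'erard~\cite{Be} found that $\E\length$ is a constant
multiple of $\sqrt{E_n}$, and Neuheisel~\cite{Ne} gave a first bound for
the variance. Wigman~\cite{W09} improved it to $O(E_n/\sqrt\N)$, the
analogue of the bound of Rudnick and Wigman~\cite{RW} on the torus, and
suggested that $O(E_n/\N)$ might hold. More is known today: the variance
has order $\log n$ for $m=2$ (Wigman~\cite{W10}), and is $O(n^{2-m})$ for
$m\ge3$ (Marinucci, Rossi and Todino~\cite{MRT}). Stecconi and
Todino~\cite{ST1,ST2} treat random waves on general manifolds. These works
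rest on the two-point Kac--Rice formula or on chaos expansions of
$\length$, together with fine estimates for the covariance function and
its derivatives.

\subsection{Leray nodal measure}

The Leray measure of the nodal set is
\[
\leray=\lim_{\epsilon\to0}\leray_\epsilon,\qquad
\leray_\epsilon:=\frac1{2\epsilon}\meas\{x\in\sphere:\ |f(x)|<\epsilon\}.
\]
Neuheisel~\cite{Ne} bounded its variance by $O(1/\sqrt\N)$. The
asymptotics were found by Oravecz, Rudnick and Wigman~\cite{ORW} on tori
of dimension $2$ or at least $5$, and by Wigman~\cite{W09} on spheres.

\subsection{Statement of the main results}

\begin{theorem}\label{thm:leray}
As $n\to\infty$,
\[
\var\leray\sim\frac{|\sphere|^2}{4\pi}\cdot\frac1\N .
\]
\end{theorem}

The duplication formula gives
$|\sphere|=2^m\pi^{m/2}\Gamma(\frac m2)/(m-1)!$, so the constant equals
$2^{m-2}\pi^{(m-2)/2}\Gamma(\frac m2)|\sphere|/(m-1)!$, as it is written
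in~\cite{W09}.

\begin{theorem}\label{thm:volume}
For all $n\ge1$,
\[
\var\length=O\Big(\frac{E_n}{\N}\Big).
\]
In particular, $\var\length=O(E_n/\sqrt\N)$.
\end{theorem}

These statements contain both main theorems of~\cite{W09}. The bound in
theorem~\ref{thm:volume} also follows from the sharper results
of~\cite{W10,MRT}, which we neither use nor recover. The contribution of
this paper lies in the proofs.

\subsection{On the proofs of the main results}

Formally, $\length=\int\delta(f)|\nabla f|\,dx$. The integrand is not a
random variable, and this is what usually forces one to study pairs of
points. The divergence theorem replaces it by a function of $f(x)$,
$\nabla f(x)$ and $\nabla^2f(x)$ whose second moment is $O(E_n)$. This
function involves boundedly many of the $\N$ Gaussian coordinates, and by
irreducibility the directions involved are evenly spread in $\eigspc$ as
$x$ varies. Averaging over $x$ therefore reduces the variance by a factor
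of order $\N$. We need no conditional covariance matrices, no
nondegeneracy at pairs of points and no separate treatment of the
diagonal.

The two ingredients have earlier sources. The formula for the volume is a
rescaled form of one due to Angst and Poly (\cite{AP}, proposition 5),
which Jubin~\cite{J} extended to manifolds using the divergence theorem.
Angst and Poly used such formulas to study absolute continuity and
finiteness of moments. The averaging inequality, lemma~\ref{lem:average},
is a linearized geometric Brascamp--Lieb inequality, and its proof follows
the semigroup method as presented in~\cite{BCLM}, section 3.1. It is a
Gaussian relative of Hoeffding's ``variance drop'' inequality
(see~\cite{MB}). We have not seen the two ingredients combined before.

For the Leray measure we keep the outline of~\cite{ORW,W09}: the second
moment is an integral of $(1-u^2)^{-1/2}$, where $u$ is the two-point
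function, and the main term comes from $u^2$. We justify this formula by
the usual $L^2$ argument for occupation densities (see~\cite{GH}). One
application of Green's formula then bounds the whole remainder,
singularities included, by $\int u^4$. That this is $o(1/\N)$ follows from
a Riemann--Lebesgue argument. Hilb's asymptotics and Bessel functions do
not appear.

\subsection{Some conventions}

Constants implied by $O$ and $\ll$ depend only on $m$, unless a subscript
indicates otherwise. The Riemannian measure is $dx=|\sphere|\,d\nu$. We
write $\nabla$ and $\nabla^2$ for the gradient and Hessian on the sphere,
$|\cdot|$ for their Euclidean norms, and $\|\cdot\|$ for the norm on
$\eigspc$. The letter $g$ denotes a nonrandom element of $\eigspc$, and
\[
\lambda:=\sqrt{E_n/m}.
\]

\subsection{Plan of the paper}

Section~\ref{sec:prelim} collects the consequences of rotation invariance.
Section~\ref{sec:formulas} gives an integral formula for each of the two
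problems, and section~\ref{sec:variance} deduces the theorems.
Appendix~\ref{sec:ultra} proves the two estimates for $u$, which are
needed only for the Leray measure.

\section{Preliminaries}\label{sec:prelim}

\subsection{The covariance matrix}

\begin{lemma}\label{lem:jet}
For every $x\in\sphere$, the vector
$\xi(x):=(f(x),\lambda^{-1}\nabla f(x))$ is standard Gaussian in
$\R\times T_x\sphere$, and $\E|\nabla^2f(x)|^2\le E_n^2$.
\end{lemma}

\begin{proof}
We have $\E\int f^2d\nu=\E\|f\|^2/\N=1$, and the formulas of Green and
Bochner give
\[
\int|\nabla f|^2d\nu=E_n\int f^2d\nu,\qquad
\int|\nabla^2f|^2d\nu=\big(E_n^2-(m-1)E_n\big)\int f^2d\nu .
\]
By invariance, the expectations of the integrands do not depend on $x$.
Hence $\E f(x)^2=1$, $\E|\nabla f(x)|^2=m\lambda^2$ and
$\E|\nabla^2f(x)|^2\le E_n^2$. The covariance matrix of $\xi(x)$ is
invariant under the stabilizer $O(m)$ of $x$. It is thus block diagonal
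with a scalar block on $T_x\sphere$, and so it is the identity.
\end{proof}

\subsection{The singular functions}

Call $g$ \emph{singular} if $g$ and $\nabla g$ have a common zero.

\begin{lemma}\label{lem:sing}
Almost surely, $f$ is nonsingular.
\end{lemma}

\begin{proof}
By lemma~\ref{lem:jet}, the linear map $g\mapsto(g(x),\nabla g(x))$ has
rank $m+1$ for each $x$. The pairs $(x,g)$ at which it vanishes therefore
form a smooth manifold of dimension $m+(\N-m-1)=\N-1$. Its projection to
$\eigspc$ has measure zero.
\end{proof}

\subsection{Two-point function}

Put $u(x,y)=\E f(x)f(y)$ and $u(x)=u(x,o)$. Then $u=\sum_ke_k(o)e_k$ is the
zonal element of $\eigspc$ with $u(o)=1$. Since
$\|u\|^2=\sum_ke_k(o)^2=1$, we have
\begin{equation}\label{eq:second}
\int u^2d\nu=\frac1\N .
\end{equation}
Moreover $(u(x),\lambda^{-1}\nabla u(x))=\E[f(o)\xi(x)]$. The coordinates
of $\xi(x)$ are orthonormal random variables and $\E f(o)^2=1$, so
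Bessel's inequality yields
\begin{equation}\label{eq:bessel}
|\nabla u|^2\le\frac{E_n}{m}(1-u^2).
\end{equation}

\section{Integral formulas}\label{sec:formulas}

\subsection{Leray nodal measure}

\begin{proposition}\label{prop:leray}
The Leray measure exists almost surely, and
\[
\E\leray=\frac{|\sphere|}{\sqrt{2\pi}},\qquad
\E\leray^2=\frac{|\sphere|^2}{2\pi}\int\frac{d\nu}{\sqrt{1-u^2}}<\infty .
\]
\end{proposition}

\begin{proof}
For nonsingular $f$, the coarea formula shows that $\leray_\epsilon$
converges to $\int_{\{f=0\}}|\nabla f|^{-1}$. Next, by Fubini's theorem,
\[
\E\leray_\epsilon\leray_\delta=\int_{\sphere}\int_{\sphere}
\frac{\Prob(|f(x)|<\epsilon,\ |f(y)|<\delta)}{4\epsilon\delta}\,dx\,dy .
\]
When $|u(x,y)|<1$, the density of $(f(x),f(y))$ is continuous and attains
its maximum $(2\pi)^{-1}(1-u(x,y)^2)^{-1/2}$ at the origin. The integrand
is thus at most this quantity, and tends to it as $\epsilon,\delta\to0$.
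The bound is integrable by lemma~\ref{lem:green} and rotation invariance.
Hence $\E\leray_\epsilon\leray_\delta$ tends to the value claimed for
$\E\leray^2$.

It follows that $\E(\leray_\epsilon-\leray_\delta)^2\to0$, so
$\leray_\epsilon\to\leray$ in $L^2$. This proves the second formula. It
also proves the first, since
$\E\leray_\epsilon=|\sphere|\,\Prob(|f(o)|<\epsilon)/(2\epsilon)$.
\end{proof}

\subsection{Riemannian volume}

For $g\in\eigspc$ set $\rho=\rho_g:=(\lambda^2g^2+|\nabla g|^2)^{1/2}$, and
\[
F_x(g):=\begin{cases}\dv(\nabla g/\rho)(x),&g(x)<0,\\ 0,&g(x)\ge0.\end{cases}
\]
Wherever $\rho>0$ we have
\begin{equation}\label{eq:div}
\dv\frac{\nabla g}{\rho}=-\frac{m\lambda^2g}{\rho}
-\frac{\lambda^2g|\nabla g|^2+\nabla^2g(\nabla g,\nabla g)}{\rho^3},
\end{equation}
so $F_x(g)$ depends only on $g(x)$, $\nabla g(x)$ and $\nabla^2g(x)$.

\begin{proposition}\label{prop:volume}
Almost surely $\length=\int_{\sphere}F_x(f)\,dx$. Moreover,
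$\E F_x(f)^2\ll E_n$ uniformly in $x$.
\end{proposition}

\begin{proof}
If $f$ is nonsingular, the vector field $\nabla f/\rho_f$ is smooth on the
whole sphere. On the nodal set it equals $\nabla f/|\nabla f|$, the
outward unit normal of the smooth domain $\{f<0\}$. The divergence theorem
on this domain gives the first claim.

Since $\lambda|f|\le\rho_f$, $|\nabla f|\le\rho_f$ and
$\rho_f=\lambda|\xi|$, formula~\eqref{eq:div} implies
\[
|F_x(f)|\le(m+1)\lambda+\frac{|\nabla^2f(x)|}{\lambda|\xi(x)|}.
\]
By lemma~\ref{lem:jet}, the entries of $\nabla^2f(x)$ are centered
Gaussians of variance at most $E_n^2$, so
$\E|\nabla^2f(x)|^{10}\ll E_n^{10}$. Also $\E|\xi(x)|^{-5/2}$ is a finite
constant, because $\xi(x)$ is standard Gaussian in dimension $m+1>5/2$.
H\"older's inequality now gives
\[
\E\frac{|\nabla^2f(x)|^2}{\lambda^2|\xi(x)|^2}
\le\frac1{\lambda^2}\big(\E|\nabla^2f(x)|^{10}\big)^{1/5}
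\big(\E|\xi(x)|^{-5/2}\big)^{4/5}\ll E_n. \qedhere
\]
\end{proof}

\section{Asymptotics of the variance}\label{sec:variance}

\subsection{Leray nodal measure}

\begin{proof}[Proof of theorem~\ref{thm:leray}]
Proposition~\ref{prop:leray} and~\eqref{eq:second} give
\[
\var\leray-\frac{|\sphere|^2}{4\pi\N}=\frac{|\sphere|^2}{2\pi}
\int\Big(\frac1{\sqrt{1-u^2}}-1-\frac{u^2}2\Big)d\nu .
\]
The Taylor coefficients $1,\frac12,\frac38,\ldots$ of $(1-z)^{-1/2}$ are
positive and decreasing. Hence the integrand lies between $0$ and
$u^4+u^6/\sqrt{1-u^2}$, and lemma~\ref{lem:green} yields
\begin{equation}\label{eq:sandwich}
0\le\var\leray-\frac{|\sphere|^2}{4\pi\N}
\le\frac{3|\sphere|^2}{\pi}\int u^4d\nu .
\end{equation}
The right side is $o(1/\N)$ by lemma~\ref{lem:fourth}.
\end{proof}

\subsection{Riemannian volume}

\begin{lemma}\label{lem:average}
Let $F_x(g)$ be a measurable function on $\sphere\times\eigspc$ which, for
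each $x$, depends only on $g(x)$, $\nabla g(x)$ and $\nabla^2g(x)$. Assume
that $\sup_x\E F_x(f)^2<\infty$, and put $d=\binom{m+2}2$. Then
\[
\var\int F_x(f)\,d\nu(x)\le\frac d\N\int\var F_x(f)\,d\nu(x).
\]
\end{lemma}

\begin{proof}
Let $W_x\subseteq\eigspc$ be the orthogonal complement of the subspace
where $g(x)$, $\nabla g(x)$ and $\nabla^2g(x)$ all vanish, and let $P_x$ be
the orthogonal projection onto $W_x$. Then $\dim W_x\le d$ and
$F_x(g)=F_x(P_xg)$. Since $P_{Rx}=RP_xR^{-1}$ for $R\in O(m+1)$, the
symmetric operator $\int P_x\,d\nu(x)$ commutes with $O(m+1)$. By
irreducibility it is scalar, and its trace is at most $d$. Thus
\begin{equation}\label{eq:schur}
\int\|P_xv\|^2d\nu(x)\le\frac d\N\|v\|^2,\qquad v\in\eigspc .
\end{equation}

For a function $G$ on $\eigspc$ with $\E G(f)^2<\infty$ and for $t>0$, let
\[
T_tG(g)=\E\,G\big(e^{-t}g+\sqrt{1-e^{-2t}}\,f\big)
\]
be the Ornstein--Uhlenbeck semigroup, and let $D$ denote the gradient on
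$\eigspc$. As $T_t$ is integration against a Gaussian kernel, $T_tG$ is
smooth, and $G\mapsto DT_tG(g)$ is a bounded linear map on the Gaussian
$L^2$ space for each $g$. We use the standard identity
\begin{equation}\label{eq:OU}
\var G(f)=2\int_0^\infty\E\|DT_tG(f)\|^2\,dt
\end{equation}
(see~\cite{BGL}). It results from integrating
$\frac{d}{dt}\E(T_tG(f))^2=-2\,\E\|DT_tG(f)\|^2$ in $t$.

Take $G=\int F_x\,d\nu(x)$ and fix $t$ and $g$. Set $v_x=DT_tF_x(g)$ and
$v=DT_tG(g)$, so that $v=\int v_x\,d\nu(x)$. Like $F_x$, the function
$T_tF_x$ is invariant under translations by $W_x^\perp$, whence
$v_x\in W_x$. By the Cauchy--Schwarz inequality and~\eqref{eq:schur},
\[
\|v\|^2=\int\langle v_x,P_xv\rangle\,d\nu(x)
\le\Big(\int\|v_x\|^2d\nu(x)\Big)^{1/2}\Big(\frac d\N\Big)^{1/2}\|v\| .
\]
In other words,
\[
\|DT_tG(g)\|^2\le\frac d\N\int\|DT_tF_x(g)\|^2d\nu(x).
\]
Put $g=f$, take expectations, integrate in $t$, and apply~\eqref{eq:OU} on
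both sides.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:volume}]
By proposition~\ref{prop:volume} and lemma~\ref{lem:average},
\[
\var\length=|\sphere|^2\,\var\int F_x(f)\,d\nu(x)
\le|\sphere|^2\,\frac d\N\,\sup_x\E F_x(f)^2\ll\frac{E_n}\N . \qedhere
\]
\end{proof}

\appendix

\section{Moments of the ultraspherical polynomials}\label{sec:ultra}

The function $u$ is the normalized ultraspherical polynomial of degree $n$
in $\cos\theta$, where $\theta$ is the distance from $o$. The two lemmas
below use only what was said about it in section~\ref{sec:prelim}.

\begin{lemma}\label{lem:green}
For every $n\ge1$,
\[
\int\frac{u^6}{\sqrt{1-u^2}}\,d\nu\le\frac5{m-1}\int u^4d\nu .
\]
In particular, $(1-u^2)^{-1/2}$ is integrable.
\end{lemma}

\begin{proof}
Let $s>1$ and $\phi(t)=t^5/\sqrt{s-t^2}$. On $[-1,1]$ this function is
smooth, and
\[
(s-t^2)\phi'(t)=5t^4\sqrt{s-t^2}+t\phi(t)\ge0 .
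\]
By Green's formula and~\eqref{eq:bessel},
\begin{align*}
m\int u\phi(u)\,d\nu=\frac m{E_n}\int\phi'(u)|\nabla u|^2d\nu
&\le\int\phi'(u)(s-u^2)\,d\nu\\
&\le5\sqrt s\int u^4d\nu+\int u\phi(u)\,d\nu .
\end{align*}
Move the last term to the left and let $s\downarrow1$, using monotone
convergence.
\end{proof}

\begin{lemma}\label{lem:fourth}
As $n\to\infty$, $\int u^4d\nu=o(1/\N)$.
\end{lemma}

\begin{proof}
Write $x=(x_0,x')\in\R\times\R^m$. For a unit vector $\omega\in\R^m$, the
polynomial $(x_0+i\,x'\cdot\omega)^n$ is harmonic. Its average over
$\omega$ is real, zonal and equal to $1$ at $o$, so it is $u$. This gives
Laplace's classical integral
\[
u(x)=\int_{-1}^1(\cos\theta+it\sin\theta)^n\,p(t)\,dt,
\]
where $p(t)=c_m(1-t^2)^{(m-3)/2}$ is the probability density of one
coordinate of $\omega$.

The kernel $(\cos\theta+it\sin\theta)^n$ has modulus at most $1$, and its
primitive in $t$ is $(\cos\theta+it\sin\theta)^{n+1}/(i(n+1)\sin\theta)$.
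Its integral over any subinterval of $[-1,1]$ therefore has modulus at
most $2/(n\sin\theta)$. Given $\delta>0$, approximate $p$ within $\delta$
in $L^1$ by a step function. We obtain
\[
|u(x)|\le\delta+\frac{C_\delta}{n\sin\theta},
\]
with $C_\delta$ independent of $n$ and $x$. Thus $|u|\le2\delta$ outside
two caps around $\pm o$ of radius $O_\delta(1/n)$, whose measure is
$O_\delta(n^{-m})$. On the caps we use $|u|\le1$. By~\eqref{eq:second} and
$\N\ll n^{m-1}$,
\[
\N\int u^4d\nu\le4\delta^2+O_\delta(1/n).
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{remark}
A rate in theorem~\ref{thm:leray} can be read off
from~\eqref{eq:sandwich}. The classical bound
$|u|\ll(n\sin\theta)^{-(m-1)/2}$ (\cite{Sz}, theorem 7.32.2) shows that its
right side is $O(n^{-2}\log n)$ for $m=2$ and $O(n^{-m})$ for $m\ge3$.
These are the error terms that arise in the proof in~\cite{W09}.
\end{remark}

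\end{document}
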